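\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\nn}{\nonumber\\}
\newcommand{\RA}{\overset{\scriptscriptstyle\Gamma}{R}{}}
\newcommand{\CA}{\overset{\scriptscriptstyle\Gamma}{C}{}}
\newcommand{\Ta}{\overset{\scriptscriptstyle(1)}{T}{}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\stf}{{\langle ij\rangle}}
\newcommand{\vt}{\vartheta}

\title{Stable inflation with massive spin-2 and spin-1 particles\\ in quadratic gravity with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aoki and Mukohyama obtained Starobinsky-like inflation from a quadratic gravity whose torsion carries massive $2^+$, $1^+$, $0^+$ and $0^-$ particles. Their analysis covered the background and the tensor perturbations. We derive the quadratic action of all scalar, vector and tensor perturbations around the parity-preserving flat FLRW solutions, with no slow-roll or heavy-mass approximation. The original model has an additional vector ghost whenever the scalar curvature is non-zero, and this mode is light during inflation. We show that a single Weyl invariant operator of dimension four, with a unique coefficient, removes the ghost on all these backgrounds. It changes neither the flat-space spectrum nor any homogeneous and isotropic solution. The completed theory propagates exactly twelve linear modes, and we give the necessary and sufficient conditions for the absence of ghost and gradient instabilities. In an explicit range of couplings, the Hamiltonian of every sector is positive at all wavelengths, from the top of the potential through the oscillating phase. At leading order in slow roll the scalar spectrum is that of the single-field limit, whereas the tensor-to-scalar ratio is enhanced. Stability limits this enhancement to $3\%$.
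\end{abstract}

\section{Introduction}

The Starobinsky model~\cite{Starobinsky} derives inflation from a curvature squared term. In Riemannian geometry the other independent term of the same dimension, the square of the Weyl tensor, brings a massive spin-2 ghost~\cite{Stelle}. The role of this ghost in inflation has been debated for a long time~\cite{Clunan,Deruelle,Anselmi,DeFelice,Palomares}. With torsion, a massive spin-2 particle can have positive energy around flat space~\cite{Sezgin}, and it can coexist with a healthy scalaron~\cite{AM19}. One may then ask whether inflation is possible with both particles at finite mass.

Aoki and Mukohyama~\cite{AM20} proposed such a model. Its dimension four operators are locally Weyl invariant, and its spectrum consists of the graviton and massive particles of spin and parity $2^+,1^+,0^+,0^-$. They reduced the homogeneous dynamics to a two-field system and found a parity-preserving, Starobinsky-like trajectory which attracts other solutions when the effective mass squared of the $0^-$ is positive. They also obtained the stability conditions of the tensor modes. Their criterion of consistency is the absence of ghosts on the cosmological background. It has remained untested in the scalar and vector sectors, which contain eight of the twelve expected modes.

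Other work does not settle this question. Later models of inflation with torsion, such as~\cite{Salvio,He,Ma}, have only spin-0 particles besides the graviton. Poincar\'e gauge theories with massive $2^+$ and $0^-$ particles keep their number of modes on torsionless Einstein spaces~\cite{Nair,NRR}, but they have no scalaron, and their self-accelerating solutions have gradient instabilities~\cite{ND}. Aoki~\cite{Aoki} constructed theories with $2^+$ and $0^+$ particles that are ghost-free at the non-linear level, using an infinite series of curvature terms. A general decomposition of cosmological torsion perturbations is given in~\cite{ABGG}. To our knowledge, no quadratic gravity with a massive spin-2 particle and a scalaron has been shown to be free from ghosts in all sectors during inflation.

Here we give such a theory. We first show that the model of~\cite{AM20}, as it stands, has a ghost in the vector sector. The cure is the operator $\RA\,\Ta_{\mu\nu\rho}\Ta^{\mu\nu\rho}$, where $\Ta_{\mu\nu\rho}$ is the tensor part of the torsion. This operator is mentioned in~\cite{AM20} and dropped there because it does not affect the background. Terms of the type curvature times torsion squared have also been used by Bahamonde and Gigante Valcarcel~\cite{BGV} to remove instabilities from the vector and axial parts of the torsion in Poincar\'e gauge theory. What we find is that one constant coefficient restores the missing constraint exactly, at every time and wavenumber, with all components of the metric and the torsion retained. The remaining constraints can then be solved in closed form. Our statements concern linear perturbations of parity-preserving backgrounds. As in~\cite{AM20}, the action is regarded as an effective theory, and we do not claim that it is ghost-free on arbitrary backgrounds.

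Sec.~\ref{sec_model} defines the theory and Sec.~\ref{sec_quad} derives its quadratic action. The ghost and its removal are the subject of Sec.~\ref{sec_vector}. Secs.~\ref{sec_scalar} and~\ref{sec_tensor} treat the scalar and tensor modes. In Sec.~\ref{sec_stab} we collect the stability conditions, verify them along the whole evolution and compute the spectra. Sec.~\ref{sec_sum} is a summary.

\section{Torsion gravity with four massive species}
\label{sec_model}

\subsection{Notation}
We use the conventions of~\cite{AM20}, with signature $(-,+,+,+)$, and set $M_{\rm pl}=1$. The curvature of the independent spin connection is $\RA^{ab}{}_{\mu\nu}$, and $R$ is the Riemannian Ricci scalar. The torsion splits into $T_\mu=T^\nu{}_{\nu\mu}$, $\Tcal_\mu=\frac16\epsilon_{\mu\nu\rho\sigma}T^{\nu\rho\sigma}$ and the remainder $\Ta_{\mu\nu\rho}$. In terms of them,
\begin{align}
\RA=R-2\nabla_\mu T^\mu+\tfrac12\Ta^2-\tfrac23T_\mu T^\mu+\tfrac32\Tcal_\mu\Tcal^\mu\,,\qquad
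\Ta^2:=\Ta_{\mu\nu\rho}\Ta^{\mu\nu\rho}\,.
\label{Rsplit}
\end{align}
We write $\CA_{\mu\nu\rho\sigma}$ for the traceless part of the curvature, $\CA^2=\CA_{\mu\nu\rho\sigma}\CA^{\rho\sigma\mu\nu}$, and $\Xcal=-\frac12\epsilon^{\mu\nu\rho\sigma}\RA_{\mu\nu\rho\sigma}$. A prime is a derivative with respect to conformal time $\eta$. The symbol $\simeq$ denotes equality up to a total derivative.

\subsection{Lagrangian}
We study
\begin{align}
\mathcal{L}&=\frac12\left[\RA+\frac12(\alpha_{T_1}-1)\Ta^2-\frac23(\alpha_{T_2}-1)T_\mu T^\mu+\frac32(\alpha_{T_3}-1)\Tcal_\mu\Tcal^\mu\right]\nn
&+\frac1{M_*^2}\left[\frac{\alpha_R}{12}\RA^2+\frac{\alpha_C}{4}\CA^2+\frac{\alpha_\Xcal}{12}\Xcal^2+\frac{\alpha_C+3\alpha_Y}{2}Y_{\mu\nu}Y^{\mu\nu}\right]\nn
&+\frac1{M_*^2}\left[c_0\RA\,\Ta^2+c_1\RA\,\Tcal_\mu\Tcal^\mu+c_2\RA^T_{\mu\nu}\Tcal^\mu\Tcal^\nu+\cdots\right],
\label{L}
\end{align}
where $\RA^T_{\mu\nu}$ is the symmetric traceless Ricci tensor and
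\begin{align}
Y_{\mu\nu}=\RA_{[\mu\nu]}+\frac{2(1-\alpha)}{3\alpha}\partial_{[\mu}T_{\nu]}\,,\qquad \alpha^2=\frac{\alpha_{T_1}}{\alpha_{T_2}}\,.
\end{align}
The dots stand for the operators with coefficients $c_3,c_4,c_6,c_7,d_1$ in~\cite{AM20}. They are at least cubic in tensors that vanish on our backgrounds, so they play no role. We set to zero the coefficient $c_5$ of $\epsilon^{\mu\alpha\beta\gamma}\RA^T_{\mu\nu}\Ta_{\alpha\beta}{}^\nu\Tcal_\gamma$ and comment on it in Sec.~\ref{sec_ghost}.

The model of~\cite{AM20} has $c_0=0$. The $c_0$ term is of dimension four and invariant under local Weyl transformations. It vanishes to second order around Minkowski space and to first order around any FLRW configuration. Hence the particle spectrum and all two-field solutions of~\cite{AM20} are the same for every $c_0$. We assume throughout the conditions for a stable Minkowski vacuum~\cite{AM19,AM20},
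\begin{align}
\alpha_R,\alpha_C,\alpha_\Xcal,\alpha_Y>0\,,\qquad 0<\alpha^2<\alpha_{T_1}<1\,,\qquad \alpha_{T_1}<\alpha_{T_3}\,.
\label{Mink}
\end{align}
The spin-2 mass in this vacuum is $m_{2^+}^2=\alpha_{T_1}M_*^2/[\alpha_C(1-\alpha_{T_1})]$. We abbreviate
\begin{align}
\beta_C=\frac{\alpha_C}{M_*^2}\,,\quad \beta_Y=\frac{3\alpha_Y}{M_*^2}\,,\quad \beta_\Xcal=\frac{\alpha_\Xcal}{M_*^2}\,,\quad
\beta=\beta_C+\beta_Y\,,\quad H_0^2=\frac{M_*^2}{4\alpha_R}\,.
\end{align}

\section{Background and quadratic action}
\label{sec_quad}

\subsection{Parity-preserving background}
We replace $\frac12\RA+\alpha_R\RA^2/(12M_*^2)$ by $\frac12\lambda\RA-3H_0^2(\lambda-1)^2$, with an auxiliary scalar $\lambda>0$, and define
\begin{align}
W=\lambda+\alpha_{T_2}-1\,,\qquad t_\mu=T_\mu-\tfrac32\partial_\mu\ln W\,.
\end{align}
By \eqref{Rsplit}, the first line of \eqref{L} and the $\RA^2$ term together become
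\begin{align}
&\frac{\lambda}{2}R+\frac{3(\partial\lambda)^2}{4W}-3H_0^2(\lambda-1)^2\nn
&\quad-\frac W3t_\mu t^\mu+\frac{\lambda-1+\alpha_{T_1}}{4}\Ta^2+\frac{3(\lambda-1+\alpha_{T_3})}{4}\Tcal_\mu\Tcal^\mu\,.
\label{split}
\end{align}
The first line is the single-field theory of~\cite{AM20}. With $g^E_{\mu\nu}=\lambda g_{\mu\nu}$ and $\lambda=(\alpha_{T_2}-1)/\sinh^2(\chi/\sqrt6)$, it reads
\begin{align}
\mathcal{L}_E=\tfrac12R(g^E)-\tfrac12(\partial\chi)^2-3H_0^2(1-\lambda^{-1})^2\,.
\label{LE}
\end{align}
The top of the potential is at $\chi\to0$, that is $\lambda\to\infty$, where the Hubble rate $H_E$ equals $H_0$.

When $t_\mu=\Tcal_\mu=\Ta_{\mu\nu\rho}=0$, the spin connection is the Levi-Civita connection of $\tilde g_{\mu\nu}=Wg_{\mu\nu}$. If the metric is also of FLRW form, then $\CA_{\mu\nu\rho\sigma}$, $\Xcal$ and $Y_{\mu\nu}$ vanish. Every term other than $\mathcal{L}_E$ is at least quadratic in these six tensors. The parity-preserving FLRW solutions are therefore exactly those of \eqref{LE}, for any masses of the $2^+,1^+,0^-$ particles.

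We take a spatially flat solution with $H_E>0$. Let $a$, $a_E$ and $\tilde a$ be the scale factors of $g$, $g^E$ and $\tilde g$, and put $\Hc_E=a_E'/a_E$ and $\Hc=\tilde a'/\tilde a$. Then
\begin{align}
a_E^2=\lambda a^2\,,\qquad \tilde a=a_E\cosh\frac{\chi}{\sqrt6}\,,\qquad
\Hc'+\Hc^2=\frac{a^2}{6}\RA=2a_E^2H_0^2(1-\lambda^{-1})\,,
\label{bg}
\end{align}
where the last equality is the equation of motion of $\lambda$.

\subsection{Covariant form of the quadratic action}
The fields $t_\mu,\Tcal_\mu,\Ta_{\mu\nu\rho}$ are of first order and gauge invariant. We need $\CA_{\mu\nu\rho\sigma}$, $\Xcal$ and $Y_{\mu\nu}$ only to first order. At this order $t_\mu$ changes the curvature two-form by a term of the form $e^{[a}\wedge S^{b]}$. It drops out of $\CA_{\mu\nu\rho\sigma}$ and $\Xcal$, and contributes $\frac23\partial_{[\mu}t_{\nu]}$ to $\RA_{[\mu\nu]}$. It thus enters $Y_{\mu\nu}$ as $\frac23\partial_{[\mu}v_{\nu]}$, where $v_\mu:=t_\mu/\alpha$.

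This allows us to absorb $\alpha$. Let $K^{ab}{}_\mu$ be the contortion whose irreducible parts are $(\Ta_{\mu\nu\rho},v_\mu,\Tcal_\mu)$. From now on, curvatures refer to the connection $\omega(\tilde g)+K$, so that $Y_{\mu\nu}$ is just the antisymmetric Ricci tensor. The dimension four terms do not depend on the conformal factor of the metric. The quadratic action is $\int d\eta\,d^3x\,L$ with
\begin{align}
L&=L_E+\frac{\beta_C}{4}\CA^2+\frac\beta2Y_{\mu\nu}Y^{\mu\nu}+\frac{\beta_\Xcal}{12}\Xcal^2+L_K\,,\label{L2}\\
L_K&=\mu_0\left(\tfrac14\Ta^2-\tfrac13v_\mu v^\mu+\tfrac34\Tcal_\mu\Tcal^\mu\right)+\tfrac13\delta\,v_\mu v^\mu+\tfrac34\left(\nu\,\Tcal_i\Tcal_i-\nu_0\Tcal_0^2\right).
\end{align}
Here indices are contracted with the Minkowski metric and $L_E$ is the quadratic part of $\sqrt{-g^E}\mathcal{L}_E$. From \eqref{split} and \eqref{bg}, the coefficients are
\begin{align}
\mu_0&=\alpha^2\tilde a^2+\delta\,,\qquad
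\delta=\left(1-\alpha^2+\frac{12c_0}{\alpha_R}\right)a^2(\lambda-1)\,,\label{delta}\\
\nu&=a^2(\lambda-1+\alpha_{T_3})-\mu_0+\frac{8c_1}{M_*^2}(\Hc'+\Hc^2)+\frac{2c_2}{3M_*^2}(\Hc^2-\Hc')\,,\label{nu}\\
\nu_0&=\nu-\frac{8c_2}{3M_*^2}(\Hc^2-\Hc')\,.
\end{align}
The torsion couples to the perturbations of \eqref{LE} only through the linearized Weyl tensor. We shall also need
\begin{align}
&\mu_1=\mu_0-2\beta_C\Hc'\,,\qquad \mu_2=\mu_0-2\beta_C\Hc^2\,,\qquad n=\frac{\mu_1}{\mu_2}\,,\nn
&G=a_E^2-\mu_0\,,\qquad \Mc=\frac{\mu_0(3\mu_2-\mu_1)}{2\beta_C}\,.
\label{defs}
\end{align}

\subsection{Decomposition into space and time}
We write the 24 components of the contortion as
\begin{align}
K^{0i}{}_j=u_{ij}\,,\quad K^{0i}{}_0=p_i\,,\quad K^{ij}{}_l=\epsilon_{ijm}w_{ml}\,,\quad K^{ij}{}_0=\epsilon_{ijm}q_m\,.
\end{align}
For any matrix $m_{ij}$, we denote its trace by $m$, its symmetric traceless part by $m_\stf$, and the vector $\epsilon_{lij}m_{ij}$ by $\bm m$. Then $v_\mu=(u,\bm p+\bm w)$, $\Tcal_0^2=\frac49w^2$ and $\Tcal_i\Tcal_i=\frac49(\bm u-\bm q)^2$, which gives
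\begin{align}
L_K&=\mu_0(Q_1+Q_2)+\frac\delta3\left[(\bm p+\bm w)^2-u^2\right]+\frac\nu3(\bm u-\bm q)^2-\frac{\nu_0}3w^2\,,\\
Q_1&=\tfrac13(u^2-w^2)-\tfrac12\left(u_\stf^2-w_\stf^2\right)+\tfrac14(\bm u^2-\bm w^2)\,,\qquad
Q_2=-\bm p\cdot\bm w-\bm q\cdot\bm u\,.
\end{align}

The curvature consists of four blocks,
$P_{ij}=\RA^{0i}{}_{0j}$, $\bar P_{ij}=\frac14\epsilon_{ikl}\epsilon_{jmn}\RA^{kl}{}_{mn}$, $N_{ij}=\frac12\epsilon_{jkl}\RA^{0i}{}_{kl}$ and $\bar N_{ij}=\frac12\epsilon_{ikl}\RA^{kl}{}_{0j}$.
The invariants in \eqref{L2} are
\begin{align}
\tfrac14\CA^2&=\tfrac12\left(P_\stf+\bar P_\stf\right)^2-\tfrac14(\bm P-\bar{\bm P})^2+2N_\stf\bar N_\stf+\tfrac23N\bar N\,,\label{C2}\\
Y_{\mu\nu}Y^{\mu\nu}&=\tfrac12(\bm P+\bar{\bm P})^2-\tfrac12(\bm N-\bar{\bm N})^2\,,\qquad \Xcal^2=4(N-\bar N)^2\,.
\end{align}
Linearizing around $\omega^{0i}=\Hc\,dx^i$, $\omega^{ij}=0$, we obtain
\begin{align}
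P_{ij}&=u_{ij}'-\partial_jp_i+\Hc\epsilon_{ijm}q_m+E_{ij}\,,&
\bar P_{ij}&=\epsilon_{jkl}\partial_kw_{il}+\Hc(u\delta_{ij}-u_{ji})+E_{ij}\,,\nn
\bar N_{ij}&=w_{ij}'-\partial_jq_i-\Hc\epsilon_{ijm}p_m-B_{ij}\,,&
N_{ij}&=\epsilon_{jkl}\partial_ku_{il}-\Hc(w\delta_{ij}-w_{ji})+B_{ij}\,.
\label{blocks}
\end{align}
Here $E_{ij}$ and $B_{ij}$ are the electric and magnetic parts of the Riemannian Weyl tensor. The Riemannian Ricci tensor is omitted because it drops out of the three invariants.

Below we expand in real spatial harmonics of wavenumber $k$ and unit mean square. The vector and tensor harmonics are eigenfunctions of the curl with eigenvalue $\kappa=\pm k$. The same letters are reused for the amplitudes in different sectors. We say that a sector has no ghost or gradient instability if, after all non-dynamical variables are eliminated, its Hamiltonian is positive definite at large $k$. We exclude the degenerate instants at which one of $G,\mu_1,\mu_2,\nu,\nu_0,4\mu_2-\mu_1$ and $\mu_0-\beta(\Hc'+\Hc^2)$ vanishes.

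\section{Vector perturbations}
\label{sec_vector}

\subsection{First-order Lagrangian}
With a transverse harmonic $\mathsf{Y}_i$, we set
\begin{align}
(\bm u,\bm w,\bm p,\bm q)_i=(u,w,p,q)\mathsf{Y}_i\,,\qquad
(u_\stf,w_\stf)=(x,z)\,\kappa^{-1}\partial_{(i}\mathsf{Y}_{j)}\,.
\end{align}
We choose the gauge in which the only metric perturbation is the shift $-\sigma\mathsf{Y}_i/\kappa$. Then $L_E=a_E^2\sigma^2/4$, $2E_{ij}=\sigma'\kappa^{-1}\partial_{(i}\mathsf{Y}_{j)}$ and $2B_{ij}=\sigma\partial_{(i}\mathsf{Y}_{j)}$. Define $X=x+\sigma$ and
\begin{align}
\mathcal{S}&=X'+\Hc(X+\sigma)-\kappa\left(p+\tfrac12z+\tfrac12w\right),&
\mathcal{N}&=\tfrac12\kappa(X+u)-\Hc w\,,\nn
\mathcal{P}&=u'+\Hc(u+2q)+\kappa\left(p+\tfrac12z+\tfrac12w\right),&
\bar{\mathcal{N}}&=w'-2\Hc p+\kappa\left(q+\tfrac12\sigma\right).
\end{align}
We have $2Y_{\mu\nu}Y^{\mu\nu}=\mathcal{P}^2-(\mathcal{N}-\bar{\mathcal{N}})^2$ and $\Xcal=0$. Appendix~\ref{app} shows that
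\begin{align}
\tfrac14\CA^2\simeq\tfrac14\mathcal{S}^2-\tfrac14\mathcal{P}^2-\mathcal{N}\bar{\mathcal{N}}-2\Hc'Q_1-2\Hc^2Q_2+(\Hc'-\Hc^2)\sigma x+\tfrac12(\Hc'-2\Hc^2)\sigma^2\,.
\label{C2V}
\end{align}
The Lagrangian is therefore
\begin{align}
L_V&\simeq\frac{\beta_C}4\left[\mathcal{S}^2-(\mathcal{N}+\bar{\mathcal{N}})^2\right]+\frac{\beta_Y}4\left[\mathcal{P}^2-(\mathcal{N}-\bar{\mathcal{N}})^2\right]+\frac G4\sigma^2+\frac{\mu_2}2\sigma X\nn
&+\frac{\mu_1}4(z^2+u^2-X^2-w^2)-\mu_2(pw+qu)+\frac\nu3(u-q)^2+\frac\delta3(p+w)^2\,.
\end{align}
We replace the two square brackets by $\frac12\Xi\mathcal{S}+\frac12A\mathcal{P}+\varphi\mathcal{N}+\vt\bar{\mathcal{N}}+L_m$, where $\Xi,A,\varphi,\vt$ are auxiliary fields and
\begin{align}
L_m=\frac{(\vt+\varphi)^2-\Xi^2}{4\beta_C}+\frac{(\vt-\varphi)^2-A^2}{4\beta_Y}\,.
\end{align}
After integrating by parts and eliminating $z$, we find, with $b:=(A-\Xi)/2$,
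\begin{align}
L_V&\simeq-\frac X2(\Xi'-\Hc\Xi-\kappa\varphi)-\frac u2(A'-\Hc A-\kappa\varphi)-w\left(\vt'+\Hc\varphi-\frac{\kappa b}2\right)\nn
&+p(\kappa b-2\Hc\vt-\mu_2w)+q(\kappa\vt+\Hc A-\mu_2u)+\frac\sigma2(\kappa\vt+\Hc\Xi+\mu_2X)\nn
&+\frac{\mu_1}4(u^2-X^2-w^2)-\frac{k^2b^2}{4\mu_1}+\frac G4\sigma^2+\frac\nu3(u-q)^2+\frac\delta3(p+w)^2+L_m\,.
\label{LV}
\end{align}
This holds for any $c_0$. The variable $p$ is a Lagrange multiplier if and only if $\delta=0$.

\subsection{Ghost for $\delta\neq0$}
\label{sec_ghost}
We make the invertible change of variables
\begin{align}
\Xi=\kappa\xi\,,\qquad A=\kappa\xi+2b\,,\qquad \varphi=\hat\varphi+\xi'-\Hc\xi\,,\qquad \vt=\hat\vt-\Hc\xi\,.
\end{align}
Give weight zero to $\xi,b,\hat\varphi,\hat\vt$, and weight one to $X,u,w,p,q,\sigma$, to $k$ and to a time derivative of a perturbation. No term of \eqref{LV} has weight above two, and the terms of weight two are
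\begin{align}
L_V^{\rm pr}&=\frac{\beta(\xi'^2-k^2\xi^2)}{4\beta_C\beta_Y}+\frac\kappa2\hat\varphi(X+u)-ub'-w\hat\vt'+qD_1+pD_2+\frac\sigma2(\kappa\hat\vt+\mu_2X)\nn
&+\frac{\mu_1}4(u^2-X^2)-\frac{(\kappa b-\mu_1w)^2}{4\mu_1}+\frac G4\sigma^2+\frac\nu3(u-q)^2+\frac\delta3(p+w)^2\,,
\end{align}
where $D_1=\kappa\hat\vt-\mu_2u$ and $D_2=\kappa b-\mu_2w$. For $\delta\ne0$ these terms already determine $\hat\varphi,X,\sigma,q,p$, so the terms of lower weight give corrections of relative order $1/k$. The equation of $\hat\varphi$ is $X=-u$. Eliminating $\sigma,q,p$ as well, we obtain
\begin{align}
L_V^{\rm pr}&\simeq\frac{\beta(\xi'^2-k^2\xi^2)}{4\beta_C\beta_Y}-ub'+\hat\vt w'-\mathsf{H}_1-\mathsf{H}_2\,,\\
\mathsf{H}_1&=\left(\frac1{4G}+\frac3{4\nu}\right)D_1^2-uD_1\,,\qquad
\mathsf{H}_2=\frac{(\kappa b-\mu_1w)^2}{4\mu_1}+wD_2+\frac{3D_2^2}{4\delta}\,.
\end{align}
Each helicity has three modes $\xi,b,w$, one more than in flat space. The momenta of $b$ and $w$ are $-u$ and $\hat\vt$, and $\mathsf{H}_1$ is their kinetic energy. As a quadratic form in these momenta it has determinant $-k^2/4$, whatever the couplings are. \emph{Thus there is a vector ghost whenever $\delta\ne0$.} For $c_0=0$ this happens whenever $\RA\ne0$, because $\alpha^2<1$.

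The coupling $c_5$ does not help in slow roll. It involves only the axial vectors $\bm u$ and $\bm q$, and leaves $\mathsf{H}_2$ unchanged. The determinant of $\mathsf{H}_2$ in the variables $(D_2,w)$ is $[3(\mu_1-\mu_2)^2/(4\delta)-\mu_2]/(4\mu_1)$, which equals $-1/4$ in the de Sitter limit $\mu_1=\mu_2$.

A ghost is harmless if it is heavier than the cutoff, so we compute the mass of the additional mode. At $k=0$ the polar vectors decouple from the other fields. With $y=w-2p$, eq.~\eqref{L2} gives
\begin{align}
L=-\frac\beta4(w'+\Hc y)^2+\frac\delta{12}y^2+\frac{\alpha^2\tilde a^2}4(2wy-3w^2)\,.
\end{align}
Writing the first term as $\vt(w'+\Hc y)+\vt^2/\beta$ and eliminating $y$ and $w$, we get
\begin{align}
L\simeq\frac{\delta}{3\alpha^2\tilde a^2\mu_0}\left(\vt'+\frac{3\alpha^2\tilde a^2}{\delta}\Hc\vt\right)^2+\left(\frac1\beta-\frac{3\Hc^2}\delta\right)\vt^2\,.
\end{align}
For $c_0=0$, at the top of the potential, $\tilde a^2=\mu_0=a_E^2$, $\delta=(1-\alpha^2)a_E^2$ and $\Hc'=\Hc^2=a_E^2H_0^2$. Then $\vt/a_E$ obeys the equation of a homogeneous Proca field, $(\vt/a_E)''+m_{1^-}^2a_E^2(\vt/a_E)=0$, with
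\begin{align}
m_{1^-}^2=-\frac{3\alpha^2}{1-\alpha^2}\left(\frac1\beta-2H_0^2\right),\qquad
|m_{1^-}^2|<\frac{3}{\alpha_{T_2}-1}\max\left(m_{2^+}^2,\,2H_0^2\right).
\end{align}
The inequality uses $\alpha^2/(1-\alpha^2)<\alpha_{T_1}/(\alpha_{T_2}-1)$ and $\alpha_{T_1}/\beta<m_{2^+}^2$. The observed tilt requires $\alpha_{T_2}\gtrsim50$~\cite{AM20}. The additional mode then lies below the cutoff of any effective theory that describes both inflation and the spin-2 particle.

\subsection{Removal of the ghost}
By \eqref{delta}, $\delta$ vanishes on a background with $\RA\neq0$ if and only if
\begin{align}
\boxed{\;c_0=-\frac{\alpha_R}{12}(1-\alpha^2)\;}
\label{crit}
\end{align}
and then it vanishes on all our backgrounds at all times. We impose \eqref{crit} from now on. Since $\mu_0=\alpha^2\tilde a^2$, the definitions \eqref{defs} imply
\begin{align}
\mu_0'=2\Hc\mu_0\,,\qquad \mu_2'=2n\Hc\mu_2\,.
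\label{mudot}
\end{align}

In \eqref{LV}, $p$ now enforces $w=(\kappa b-2\Hc\vt)/\mu_2$. We trade $u$ and $X$ for
\begin{align}
U_1=\mu_2u-\kappa\vt-\Hc A\,,\qquad U_2=\mu_2X+\kappa\vt+\Hc\Xi\,.
\end{align}
Eliminating $q$ produces $-uU_1-3U_1^2/(4\nu)$, and eliminating $\sigma$ produces $-U_2^2/(4G)$. Hence
\begin{align}
L_V&\simeq-\frac{U_2-\kappa\vt-\Hc\Xi}{2\mu_2}(\Xi'-\Hc\Xi-\kappa\varphi)-\frac{U_1+\kappa\vt+\Hc A}{2\mu_2}(A'-\Hc A-\kappa\varphi+2U_1)\nn
&+\frac n{4\mu_2}\left[(U_1+\kappa\vt+\Hc A)^2-(U_2-\kappa\vt-\Hc\Xi)^2-(\kappa b-2\Hc\vt)^2\right]\nn
&-\frac{\kappa b-2\Hc\vt}{\mu_2}\left(\vt'+\Hc\varphi-\frac{\kappa b}2\right)-\frac{k^2b^2}{4\mu_1}-\frac{3U_1^2}{4\nu}-\frac{U_2^2}{4G}+L_m\,.
\end{align}
We integrate the terms $b\vt'$, $\vt\vt'$, $AA'$ and $\Xi\Xi'$ by parts with \eqref{mudot}. The terms $\vt b'$, $\vt b$ and $\varphi b$ all cancel, and we are left with
\begin{align}
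L_V&\simeq-\frac{U_1[A'-(n-1)\Hc A]+U_2[\Xi'-(n+1)\Hc\Xi]}{2\mu_2}+\frac{\kappa}{2\mu_2}J^T\Phi+\Phi^T\mathsf{M}\Phi-\mathsf{H}_0\,,
\label{LVfinal}\\
\mathsf{H}_0&=\left(\frac{4-n}{4\mu_2}+\frac3{4\nu}\right)U_1^2+\left(\frac n{4\mu_2}+\frac1{4G}\right)U_2^2\nn
&+\frac{(n-1)^2k^2}{16\mu_1}(A-\Xi)^2+\frac14\left(\frac1{\beta_C}+\varpi\right)\Xi^2+\frac14\left(\frac1{\beta_Y}-\varpi\right)A^2\,.
\label{H0}
\end{align}
Here $\Phi^T=(\varphi,\vt)$, $J^T=(U_1+U_2,\ (n-2)U_1+nU_2)$, $\varpi=[\Hc'+(2-n)\Hc^2]/\mu_2$ and
\begin{align}
\mathsf{M}=\frac1{4\beta_C\beta_Y}\begin{pmatrix}\beta&\beta_Y-\beta_C\\ \beta_Y-\beta_C&\beta\end{pmatrix}
+\frac1{\mu_2}\begin{pmatrix}0&\Hc^2\\ \Hc^2&n\Hc^2-\Hc'\end{pmatrix}.
\end{align}
The definitions \eqref{defs} give $n\Hc^2-\Hc'=\mu_0(\Hc^2-\Hc')/\mu_2$, and then
\begin{align}
\det\mathsf{M}=\frac{\mu_0\left[\mu_0-\beta(\Hc'+\Hc^2)\right]}{4\beta_C\beta_Y\mu_2^2}\,,\qquad
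\frac1{\beta_C}+\varpi=\frac{\Mc}{\mu_2^2}\,.
\label{detM}
\end{align}

The field $\Phi$ is non-dynamical, so each helicity has exactly two modes, $A$ and $\Xi$. The factors $(n\mp1)\Hc$ in the first term of \eqref{LVfinal} are absorbed by rescaling $A$ and $\Xi$ with $k$-independent functions of time. The Hamiltonian is then
\begin{align}
\mathsf{H}_V=\frac{k^2}{16\mu_2^2}J^T\mathsf{M}^{-1}J+\mathsf{H}_0\,.
\label{HV}
\end{align}
The map $(U_1,U_2)\mapsto J$ has determinant $2$, and $\mathsf{M}_{11}>0$. The kinetic energy is therefore positive at large $k$ if and only if
\begin{align}
\mu_0>\beta(\Hc'+\Hc^2)\,.
\label{condV}
\end{align}
For $n\ne1$, the second line of \eqref{H0} is positive along $A=\Xi$, so it is positive definite at large $k$ if and only if $\mu_1>0$. For $n=1$ we have $\Hc'=\Hc^2$, $\Mc=\mu_0\mu_1/\beta_C$ and $\beta_Y^{-1}-\varpi=(\mu_0-2\beta\Hc^2)/(\beta_Y\mu_1)$, so $\mu_1>0$ and \eqref{condV} again suffice.

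In flat space, \eqref{HV} gives $\omega^2=k^2+m^2$ with the $2^+$ and $1^+$ masses of~\cite{AM20}. When $n\ne1$, one of the two modes has $\omega^2\propto(n-1)^2k^4$ at very large $k$, with a positive coefficient under the above conditions.

\section{Scalar perturbations}
\label{sec_scalar}
Parity separates the helicity-0 perturbations into two sectors. For a scalar harmonic $\mathsf{Y}$, vectors are expanded in $\partial_i\mathsf{Y}/k$. Symmetric traceless tensors are expanded in $\partial_{\langle i}\partial_{j\rangle}\mathsf{Y}/k^2$, whose mean square is $2/3$.

\subsection{Parity-even sector}
Let $x,u,w,p$ be the amplitudes of $u_\stf$, the trace of $u_{ij}$, $\bm w$ and $\bm p$, and put $y=w-2p$. We use the gauge in which $\chi$ is unperturbed and
\begin{align}
ds_E^2=a_E^2\left[-(1+\phi)^2d\eta^2+e^{2\zeta}(dx^i+\partial_i\sigma\,d\eta)^2\right].
\end{align}
Then $2E_{ij}=-\partial_{\langle i}\partial_{j\rangle}\Psi$ with $\Psi=\phi-\zeta+\sigma'$, and $B_{ij}=0$. The standard single-field Lagrangian~\cite{Maldacena}, before its constraints are solved, is
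\begin{align}
L_E=a_E^2\left[-3(\zeta'-\Hc_E\phi)^2+\epsilon\Hc_E^2\phi^2+k^2\zeta^2+2k^2\phi\zeta-2k^2\sigma(\zeta'-\Hc_E\phi)\right],
\end{align}
where $\epsilon=\chi'^2/(2\Hc_E^2)$. Eqs.~\eqref{C2}--\eqref{blocks} give
\begin{align}
L_+&=L_E+\frac{\beta_C}3\left(x'-\Hc x+\frac{ky}2-k^2\Psi\right)^2-\frac\beta4\left(w'+\Hc y-\frac{2k}3(x+u)\right)^2\nn
&+\mu_0\left(\frac{u^2-x^2}3-\frac34w^2+\frac12wy\right).
\end{align}
Call the two squared expressions $F_1$ and $F_2$. We replace their squares by $2sF_1-3s^2/\beta_C+k\rho F_2+k^2\rho^2/\beta$, with auxiliary fields $s$ and $\rho$. The torsion and the metric can then be reduced separately.

In the torsion part, $y$ enforces $w=-2k(s+\Hc\rho)/\mu_0$, while $x$ and $u$ are non-dynamical. Eliminating them gives
\begin{align}
&\frac3{\mu_0}(s'+\Hc s)^2+\frac{k^2}{\mu_0}\left[2\rho(s'+\Hc s)+2\rho'(s+\Hc\rho)-3(s+\Hc\rho)^2\right]-\frac{3s^2}{\beta_C}+\frac{k^2\rho^2}\beta\nn
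&\qquad\simeq\frac3{\mu_0}(s'^2-k^2s^2)-\frac{3\Mc}{\mu_0^2}s^2+\frac{\mu_0-\beta(\Hc'+\Hc^2)}{\beta\mu_0}k^2\rho^2\,,
\end{align}
where we used \eqref{mudot}. Hence $\rho=0$.

The metric part is $L_E-2k^2s\Psi$. The shift enforces $\zeta'-\Hc_E\phi=s'/a_E^2$. In terms of $\Rc=\zeta-s/a_E^2$, this reads $\Hc_E\phi=\Rc'-2\Hc_Es/a_E^2$. The terms proportional to $k^2$ become
\begin{align}
k^2\left(a_E^2\Rc^2+\frac{2a_E^2}{\Hc_E}\Rc\Rc'+\frac{3s^2}{a_E^2}\right)\simeq k^2\left(-a_E^2\epsilon\Rc^2+\frac{3s^2}{a_E^2}\right),
\end{align}
and the others are $a_E^2\epsilon\Hc_E^2\phi^2-3s'^2/a_E^2$. Adding the two parts, we arrive at
\begin{align}
L_+\simeq a_E^2\epsilon\left[\left(\Rc'-\frac{2\Hc_E}{a_E^2}s\right)^2-k^2\Rc^2\right]+\frac{3G}{\mu_0a_E^2}(s'^2-k^2s^2)-\frac{3\Mc}{\mu_0^2}s^2\,.
\label{Lplus}
\end{align}
There are two modes, the inflaton and the helicity-0 part of the $2^+$. Both travel at the speed of light, and neither is a ghost if and only if $G>0$. The metric part alone contains the scalar ghost of Riemannian quadratic gravity~\cite{Deruelle}. The torsion part reverses its sign. As in Einstein gravity, $\Rc$ is not a good variable at the instants $\chi'=0$, where one uses $a_E\chi'\Rc/\Hc_E$ instead.

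\subsection{Parity-odd sector}
The metric does not contribute here. Let $z,w,u,q$ be the amplitudes of $w_\stf$, the trace of $w_{ij}$, $\bm u$ and $\bm q$. With eqs.~\eqref{alg} and \eqref{GB} of the appendix, we obtain
\begin{align}
L_-&\simeq\frac{\beta_Y}4\left[u'+\Hc(u+2q)+\frac{2k}3(z+w)\right]^2+\frac{\beta_\Xcal}3\left[w'+2\Hc w-k(u-q)\right]^2\nn
&+\mu_1\left(\frac{u^2}4+\frac{z^2-w^2}3\right)-\mu_2qu+\frac\nu3(u-q)^2-\frac{\nu_0}3w^2\,.
\end{align}
We introduce the momenta $\pi_u,\pi_w$ and eliminate $z$ and $q$. The result is
\begin{align}
L_-&\simeq\pi_u(u'+3\Hc u)+\pi_w(w'+2\Hc w)-\mathsf{H}_-\,,\\
\mathsf{H}_-&=\frac{(k\pi_u-\mu_1w)^2}{3\mu_1}+\frac{\nu_0}3w^2+\frac{3(k\pi_w+2\Hc\pi_u-\mu_2u)^2}{4\nu}+\frac{4\mu_2-\mu_1}4u^2+\frac{\pi_u^2}{\beta_Y}+\frac{3\pi_w^2}{4\beta_\Xcal}\,.
\label{Hminus}
\end{align}
There are two modes, the $0^-$ and the helicity-0 part of the $1^+$, and $\mathsf{H}_-$ is the Hamiltonian of $\tilde a^3u$ and $\tilde a^2w$. At large $k$, with $(k\pi_u,k\pi_w,u,w)$ fixed, only the first four terms survive, and they are squares of independent combinations. The sector is thus stable if and only if
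\begin{align}
\mu_1>0\,,\qquad 4\mu_2>\mu_1\,,\qquad \nu>0\,,\qquad \nu_0>0\,.
\label{condodd}
\end{align}
Under these conditions $\mathsf{H}_-$ is positive for every $k$.

\section{Tensor perturbations}
\label{sec_tensor}
Let $h,x,z$ be the transverse-traceless amplitudes of $g_{ij}/a^2$, $u_{ij}$ and $w_{ij}$. Then $L_E=a_E^2(h'^2-k^2h^2)/8$ and $L_K=\mu_0(z^2-x^2)/2$. With $\mathcal{S}=x'+\Hc x-\kappa z+\frac12(h''+2\Hc h'+k^2h)$, Appendix~\ref{app} gives
\begin{align}
\tfrac14\CA^2\simeq\tfrac12\mathcal{S}^2+\Hc'(x^2-z^2)+(\Hc'-\Hc^2)xh'+\tfrac14(\Hc'-2\Hc^2)h'^2+\tfrac14\Hc'k^2h^2\,.
\label{C2T}
\end{align}
We replace $\beta_C\mathcal{S}^2/2$ by $\Xi\mathcal{S}/2-\Xi^2/(8\beta_C)$. The torsion is then fixed to $x=-[\Xi'-\Hc\Xi+(\mu_1-\mu_2)h']/(2\mu_1)$ and $z=\kappa\Xi/(2\mu_1)$, and
\begin{align}
8L_T\simeq G(h'^2-k^2h^2)+\frac{(\Xi'-\Hc\Xi-\mu_2h')^2-k^2(\Xi-\mu_1h)^2}{\mu_1}+2\Hc\Xi h'-\frac{\Xi^2}{\beta_C}\,.
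\label{LT}
\end{align}
Each helicity has two modes, which are stable if and only if $G>0$ and $\mu_1>0$. The derivation of \eqref{LT} does not use \eqref{crit}. For $c_0=0$ it reproduces the kinetic and gradient matrices of~\cite{AM20} at $\Tcal_0=0$, with $G=a^2(1-\alpha_{T_1})$, $\mu_1=a^2\mathcal{K}_1$ and $\mu_1-\mu_2=a^2\Delta$ in their notation.

Under \eqref{crit}, we set $\psi=\Xi/\mu_2$ and $f=h-\psi$. Eqs.~\eqref{mudot} and \eqref{detM} turn \eqref{LT} into
\begin{align}
8L_T\simeq G(h'^2-k^2h^2)+\frac{\mu_2}n\left\{[f'-(n-1)\Hc\psi]^2-k^2[f+(n-1)h]^2\right\}-\Mc\psi^2\,.
\label{LT2}
\end{align}

\section{Stability of inflation and observables}
\label{sec_stab}

\subsection{Stability conditions}
With \eqref{crit} we have found four scalar, four vector and four tensor modes. The total is $12=2+5+3+1+1$, as in flat space. Collecting the results of Secs.~\ref{sec_vector}--\ref{sec_tensor}, \emph{a parity-preserving flat FLRW solution has no ghost or gradient instability in any sector if and only if}
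\begin{align}
\boxed{\;\beta(\Hc'+\Hc^2)<\mu_0<a_E^2\,,\qquad 0<\mu_1<4\mu_2\,,\qquad \nu>0\,,\qquad \nu_0>0\;}
\label{cond}
\end{align}
By \eqref{bg}, the first two inequalities depend only on the value of the inflaton:
\begin{align}
(\alpha_C+3\alpha_Y)(\lambda-1)<2\alpha_R\alpha^2(\lambda+\alpha_{T_2}-1)\,,\qquad
\lambda>\frac{\alpha_{T_1}-\alpha^2}{1-\alpha^2}\,.
\end{align}
In Minkowski space, \eqref{cond} follows from \eqref{Mink}. At the top of the potential it reduces to
\begin{align}
\alpha_C+3\alpha_Y<2\alpha_R\alpha^2\,,\qquad 4c_1>-\alpha_R(1-\alpha^2)\,.
\label{top}
\end{align}

\subsection{From the top of the potential to the oscillating phase}
We now show that the conditions can hold during the entire evolution. Take $\alpha_{T_2}>1$ and $\alpha_\Xcal>0$ arbitrary, and let
\begin{align}
\alpha_C+3\alpha_Y\le\frac{\alpha_R\alpha^2}6\,,\qquad \alpha_{T_1}\le\frac12\,,\qquad \alpha_{T_3}\ge1\,,\qquad c_1=c_2=0\,.
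\label{range}
\end{align}
The first bound is within a factor of twelve of the necessary condition \eqref{top}. These couplings also give a positive effective mass squared to the $0^-$, which is the case in which~\cite{AM20} finds the parity-preserving trajectory to be an attractor.

Consider any solution of \eqref{LE} with $0<H_E<H_0$ at some initial time. Since $H_E$ decreases, the inequality persists. This class contains the solution that rolls from the top of the potential, with an arbitrarily long inflation, and then oscillates about the minimum.

The Friedmann equation gives $|1-\lambda^{-1}|<1$, hence $\lambda>1/2$, and $|\chi'|\le\sqrt6\,\Hc_E$. From \eqref{bg}, $\Hc=\Hc_E+(\chi'/\sqrt6)\tanh(\chi/\sqrt6)$. It follows that $0\le\Hc\le2a_EH_0$ and $|\Hc'+\Hc^2|\le2a_E^2H_0^2$. On the other hand, \eqref{range} says $\beta H_0^2\le\alpha^2/24$, and $\mu_0\ge\alpha^2a_E^2$. Therefore
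\begin{align}
\beta\Hc^2\le\frac{\mu_0}6\,,\qquad \beta|\Hc'+\Hc^2|\le\frac{\mu_0}{12}\,.
\label{b1}
\end{align}
Inserting these in \eqref{defs}, we obtain
\begin{align}
\mu_2\ge\frac23\mu_0\,,\quad \mu_1\ge\frac56\mu_0\,,\quad |\mu_1-\mu_2|\le\frac56\mu_0\,,\quad 3\mu_2-\mu_1\ge\frac{\mu_0}2\,,\quad \Mc\ge\frac{\mu_0^2}{4\beta_C}\,.
\label{b2}
\end{align}
Moreover, $\lambda>1/2$ gives
\begin{align}
\frac G{a^2}&=(1-\alpha^2)\lambda+\alpha^2-\alpha_{T_1}>\frac{\alpha^2}2\,,\nn
\frac\nu{a^2}=\frac{\nu_0}{a^2}&=(1-\alpha^2)(\lambda-1)+\alpha_{T_3}-\alpha_{T_1}>\frac{\alpha^2}2\,.
\end{align}
All of \eqref{cond} is thus satisfied at all times.

The same bounds make the Hamiltonians positive at every $k>0$, and not only at large $k$. For $\mathsf{H}_-$ this was noted after \eqref{condodd}. For $\mathsf{H}_V$, we have $0<n<3$ and $\Mc>0$, so only the coefficient of $A^2$ in \eqref{H0} remains to be checked. It is positive because
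\begin{align}
\beta_Y\mu_2\varpi=\beta_Y\left[\Hc'+\Hc^2+(1-n)\Hc^2\right]\le\frac{\mu_0}4<\mu_2\,.
\end{align}
For \eqref{Lplus} and \eqref{LT2}, the terms linear in velocities drop out of the energy, and the kinetic and gradient terms are positive. What is left are the coefficients of $s^2$ and $\psi^2$. Using $\epsilon\le3$, \eqref{b1} and \eqref{b2}, they satisfy
\begin{align}
\frac{3\Mc}{\mu_0^2}-4\epsilon H_E^2\ge\left(\frac{18}{\alpha^2}-12\right)H_0^2>0\,,\qquad
\Mc-\frac{(\mu_1-\mu_2)^2}{\mu_1}\Hc^2\ge\left(\frac14-\frac5{36}\right)\frac{\mu_0^2}{\beta_C}>0\,.
\end{align}
\emph{In the range \eqref{range}, all twelve modes have a positive Hamiltonian at all wavelengths, throughout inflation and the oscillations that follow.} Since the Hamiltonians depend on time, this statement does not exclude ordinary particle production by the background.

\subsection{Primordial spectra}
In this subsection only, we work at leading order in slow roll and choose the Bunch--Davies vacuum. Around horizon crossing we treat $H_E$ and $\mu_0/a_E^2$ as constants, so that $\Hc=\Hc_E$ and $n=1$. With $h_0=(Gh+\mu_2f)/(G+\mu_2)$, eq.~\eqref{LT2} becomes diagonal:
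\begin{align}
8L_T&=a_E^2(1-2\beta_CH_E^2)(h_0'^2-k^2h_0^2)+\frac{G\mu_2}{G+\mu_2}\left(\psi'^2-k^2\psi^2-m_2^2a_E^2\psi^2\right),\\
m_2^2&=2H_E^2+\frac{\mu_2}{\beta_CG}\,.
\end{align}
The conditions \eqref{cond} imply the Higuchi bound $m_2^2>2H_E^2$~\cite{Higuchi}. Outside the horizon $\psi$ decays and $h\to h_0$.

In \eqref{Lplus}, $s/a_E^2$ behaves as a scalar field of the same mass $m_2$, as de Sitter invariance requires. It decays as well, so $\zeta\to\Rc$. After canonical normalization, its mixing with the time derivative of the inflaton has strength $2H_E\sqrt{\epsilon\mu_0/(3G)}$. This is the coupling of quasi-single-field inflation~\cite{ChenWang}. It corrects the scalar spectrum at relative order $\epsilon\mu_0/G$, which is beyond the leading order. Therefore
\begin{align}
\mathcal{P}_\zeta=\frac{H_E^2}{8\pi^2\epsilon}\,,\qquad
\mathcal{P}_h=\frac{2H_E^2}{\pi^2(1-2\beta_CH_E^2)}\,,\qquad
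r=\frac{16\epsilon}{1-2\alpha_CH_E^2/M_*^2}\,.
\end{align}
The healthy spin-2 particle raises $r$. The Weyl squared term of the Riemannian theory gives a factor of the same form with the opposite sign, and lowers $r$~\cite{Clunan,Anselmi}.

The size of the effect is limited by \eqref{condV}, which gives $2\beta_CH_E^2<\alpha^2\cosh^2(\chi/\sqrt6)$. The slow-roll solution of~\cite{AM20}, at $N_e$ e-folds before the end of inflation, is $\cosh^2(\chi/\sqrt6)\approx(1-e^{-4N_e/3\alpha_{T_2}})^{-1}$. Thus
\begin{align}
0<1-\frac{16\epsilon}r<\frac{\alpha_{T_1}}{\alpha_{T_2}\left(1-e^{-4N_e/3\alpha_{T_2}}\right)}\,.
\end{align}
The denominator increases with $\alpha_{T_2}$ and $N_e$, and exceeds $36$ when both are at least $50$. In this range, every stable choice of the finite masses gives a tensor-to-scalar ratio less than $3\%$ above its single-field value.

\section{Summary}
\label{sec_sum}
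We have completed the linear perturbation theory of the torsion model of~\cite{AM20} around its parity-preserving flat FLRW solutions. The tuning that eliminates the $1^-$ mode in flat space is spoiled by the scalar curvature, and the mode returns as a light ghost. The operator $\RA\,\Ta^2$ with the coefficient \eqref{crit} restores the tuning exactly. It keeps the dimension of the Lagrangian, the asymptotic Weyl invariance, the four massive species and the two-field background dynamics. The resulting theory has twelve linear modes and the stability conditions \eqref{cond}. In the range \eqref{range}, all of them have positive energy from the beginning of inflation to the vacuum. The leading-order spectra of the single-field limit survive at finite masses, apart from a small and bounded increase of $r$.

Several questions remain open. We have not treated the scalar and vector modes on backgrounds with $\Tcal_0\ne0$, nor the coupling to matter that is needed for reheating. Like the critical conditions in flat space, \eqref{crit} is not known to be protected by a symmetry. One vector mode is superluminal at very short distances when $n\ne1$, and experience with related theories~\cite{YoNester,Aoki,DamourJain} suggests that further modes appear on less symmetric backgrounds. It would be useful to determine the resulting cutoff, and to see whether the non-linear construction of~\cite{Aoki} extends to all four massive species.

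\appendix
\section{Ricci form of $\CA^2$}
\label{app}
Eq.~\eqref{C2} can be rearranged algebraically as
\begin{align}
\tfrac14\CA^2=\tfrac12\left(P_\stf-\bar P_\stf\right)^2-\tfrac14(\bm P+\bar{\bm P})^2-\bm N\cdot\bar{\bm N}-\tfrac23P\bar P+2\left(P_{ij}\bar P_{ij}+N_{ij}\bar N_{ij}\right).
\label{alg}
\end{align}
For the full non-linear curvature, the last bracket is proportional to the Gauss--Bonnet density and is a total derivative. On the background, $P_{ij}=\Hc'\delta_{ij}$, $\bar P_{ij}=\Hc^2\delta_{ij}$ and $N_{ij}=\bar N_{ij}=0$. The parts of the traces $\bar P$ and $P$ quadratic in $K$ are $Q_1$ and $Q_2$, respectively. In the absence of metric perturbations, the linearized blocks therefore obey
\begin{align}
P_{ij}\bar P_{ij}+N_{ij}\bar N_{ij}\simeq-\Hc'Q_1-\Hc^2Q_2\,.
\label{GB}
\end{align}
In the parity-odd scalar sector, $P_\stf,\bar P_\stf,\bm N,\bar{\bm N},P,\bar P$ all vanish, and \eqref{alg} and \eqref{GB} give $L_-$. These two equations also give the parts of \eqref{C2V} and \eqref{C2T} that do not contain the metric. It remains to check the terms with $\sigma$ and $h$.

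For vector perturbations, \eqref{C2} reads
\begin{align}
\tfrac14\CA^2&=\tfrac14\left[X'-\Hc x+\kappa\left(\tfrac12z+\tfrac12w-p\right)\right]^2-\tfrac14\left[u'-\Hc u+2\Hc q-\kappa\left(\tfrac12z+\tfrac12w-p\right)\right]^2\nn
&+\left[\tfrac12\kappa(X+u)+\Hc z\right]\left[z'-\kappa\left(q+\tfrac12\sigma\right)\right].
\end{align}
After subtracting $\frac14\mathcal{S}^2-\frac14\mathcal{P}^2-\mathcal{N}\bar{\mathcal{N}}$ and inserting $X=x+\sigma$, the terms that contain $\sigma$ are
\begin{align}
\tfrac12\kappa[\sigma(z+w)]'-\Hc\left(\sigma x+\tfrac12\sigma^2\right)'-\Hc^2(\sigma x+\sigma^2)\,.
\end{align}
Integration by parts gives \eqref{C2V}.

For tensor perturbations, the amplitudes of $2E_{ij}$ and $2B_{ij}$ are $\frac12(h''-k^2h)$ and $\kappa h'$. Hence
\begin{align}
\tfrac14\CA^2=\tfrac12\left[x'-\Hc x+\kappa z+\tfrac12(h''-k^2h)\right]^2+2\left(\kappa x+\Hc z+\tfrac12\kappa h'\right)\left(z'-\tfrac12\kappa h'\right).
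\end{align}
After subtracting $\frac12\mathcal{S}^2$, the terms that contain $h$ are
\begin{align}
\left(\kappa zh'-k^2xh-\tfrac12k^2hh'\right)'-\Hc\left[xh'+\tfrac14(h'^2+k^2h^2)\right]'-\Hc^2\left(xh'+\tfrac12h'^2\right),
\end{align}
which gives \eqref{C2T}.

\end{document}
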